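\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sig}{\boldsymbol\Sigma^1_2}
\newcommand{\Pii}{\boldsymbol\Pi^1_2}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{Plurisubharmonic envelopes, pluripolar hulls\\ and projective sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded Borel function $\vp$ on a bounded domain in $\C^d$, let $P_\vp$ be the supremum of its
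plurisubharmonic minorants and $J_\vp$ the infimum of its integrals against Jensen measures.
B.J.\,Cole and T.J.\,Ransford raised the question of Borel measurability for the corresponding subharmonic
envelope, where the answer is known to be positive. We show that, for every $d\ge 2$, it is negative for both
$P_\vp$ and $J_\vp$, and we determine the exact complexity of $P_\vp$ and of pluripolar hulls of Borel sets.
Such hulls belong to the projective class $\Pii$. Conversely, for every $\Pii$ subset $A$ of a certain Cantor
set, there is a $G_\delta$ set $E$ to which the hull adds precisely $A$. Consequently, the universal
measurability of these hulls and of the envelopes $P_\vp$ cannot be decided in ZFC.
\end{abstract}

\section{Introduction}

This paper deals with the plurisubharmonic form of a measurability question from \cite{CR}.
Let $\Omega$ be a domain in $\C^d$, and let $\PSH(\Omega)$ be the set of plurisubharmonic functions
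$u\not\equiv-\infty$ on $\Omega$. A probability measure $\mu$ with compact support in $\Omega$ is a
\emph{Jensen measure for $p\in\Omega$} if $u(p)\le\int u\,d\mu$ for all $u\in\PSH(\Omega)$.
A bounded Borel function $\vp$ on $\Omega$ has the two envelopes
\begin{align*}
P_\vp(p)&:=\sup\{u(p)\colon u\in\PSH(\Omega),\ u\le\vp\},\\
J_\vp(p)&:=\inf\Bigl\{\int\vp\,d\mu\colon \mu\text{ a Jensen measure for }p\Bigr\}.
\end{align*}
If $d=1$ and $\Omega$ is bounded, then $P_\vp=J_\vp$ and the sets $\{J_\vp<r\}$ are analytic, by
\cite[Theorem 1.6 and Corollary 1.7]{CR}. (For sets, ``analytic'' will always have the meaning of descriptive
set theory.) Cole and Ransford left open whether this function is Borel measurable.
Hansen and Netuka proved that it is, for subharmonic functions in any dimension and on harmonic spaces
\cite{HN1,HN2}.

For $d\ge2$ much less is known, unless $\vp$ is semicontinuous (for that case see \cite{Ed} and, recently,
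\cite{DR}). By Bedford and Taylor \cite{BT}, $P_\vp$ agrees with a plurisubharmonic function outside a
pluripolar set, and so it is Lebesgue measurable. This gives no information on the exceptional set. In one
variable, $P_\vp=\vp$ there. In several variables this is no longer true, because a pluripolar set
$E\subset\Omega$ may be smaller than its \emph{pluripolar hull} (see \cite{LP})
\[
E^\ast_\Omega:=\{p\in\Omega\colon u(p)=-\infty\text{ whenever }u\in\PSH(\Omega)\text{ and }u=-\infty\text{ on }E\}.
\]
To our knowledge, it has not been decided whether $P_\vp$, $J_\vp$ and $E^\ast_\Omega$ are Borel measurable
when $\vp$ and $E$ are.

We shall see that none of them has to be. The definitions show that the sets $E^\ast_\Omega$ and
$\{P_\vp<r\}$ belong to the projective class $\Pii$, and our main result (Theorem \ref{main}) says that this
bound is exact. If $d\ge 2$ and $\Omega$ is bounded, there is a Cantor set $Z\subset\Omega$ such that every
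$\Pii$ set $A\subset Z$ admits a $G_\delta$ set $E\subset\Omega\setminus Z$ with
\begin{equation}\label{goal}
E^\ast_\Omega=E\cup A\qquad\text{and}\qquad P_{-1_E}=-1_{E\cup A}.
\end{equation}
Thus even the analyticity obtained in \cite{CR} is lost for $P_\vp$, and its universal measurability
depends on the axioms of set theory (Corollary \ref{independent}).

The proof has two parts. In Section 2, capacitability and the Hahn--Banach theorem are used to express an
arbitrary $\Pii$ condition by the failure of a family of null sets on the circle to be \emph{uniformly} null.
In Section 3, these circles become the boundaries of analytic discs through a common point. The discs are
graphs of lacunary series, chosen so that plurisubharmonic functions detect length rather than capacity on
their boundaries. The two parts are combined in Section 4. Our reference for descriptive set theory is
\cite{Ke}.

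\section{Uniformly null sets}

A subset of a Polish space is $\Sig$ if it is the projection of a coanalytic set, and it is $\Pii$ if its
complement is $\Sig$. Both classes contain the analytic and the coanalytic sets, and both are stable under
countable unions, countable intersections and Borel preimages. Every uncountable Polish space contains a
$\Pii$ set which is not $\Sig$ (see \cite[Section 37]{Ke}). A \emph{Cantor space} is a space homeomorphic to
$\{0,1\}^\N$, where $\N=\{1,2,\dots\}$. Sections of subsets of products are indicated by subscripts.

Let $\lambda$ be normalized arc length on the unit circle $S$, and let $T$ be a Cantor space. For
$B\subset T\times S$ we define
\[
\gamma(B):=\inf\bigl\{\sup\nolimits_{t\in T}\lambda(U_t)\colon U\text{ open in }T\times S,\ B\subset U\bigr\}.
\]
We call $B$ \emph{uniformly null} if $\gamma(B)=0$. This is stronger than having null sections. The
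difference is the phenomenon, found by Davies \cite{Da} and Preiss \cite{Pr}, that a compact set of measures
need not be uniformly tight. We shall show that it can encode any $\Pii$ set. (For other occurrences of the
second projective level in analysis, see \cite{BKL}.)

We first need a compact version of the familiar simulation of a distribution by random digits. Let $m$ be the
uniform product measure on $Q:=\{0,1,2,3\}^\N$.

\begin{lemma}\label{simulation}
Let $X$ be a Cantor space. There are a compact metrizable space $\Theta$ and a continuous map
$\pi\colon\Theta\times Q\to X$ with the following property. If $\mu_\theta$ denotes the image of $m$ under
$\pi(\theta,\cdot)$, then every probability measure $\mu$ on $X$ satisfies $\mu_\theta\le2\mu$ for some
$\theta\in\Theta$.
\end{lemma}

\begin{proof}
We may take $X=\{0,1\}^\N$. Let $\Theta$ be the product space of all maps from the set of nonempty finite words
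over $\{0,1,2,3\}$ into $\{0,1\}$, and let $\pi(\theta,\xi):=(\theta(\xi_1\dots\xi_n))_{n\in\N}$.

Given $\mu$ and a binary word $s$ of length $n\ge0$, we write $\mu(s)$ for the measure of the corresponding
cylinder. We construct integer multiples $q(s)$ of $4^{-n}$ such that
\[
q(\emptyset)=1,\qquad q(s)=q(s0)+q(s1),\qquad 0\le q(s)\le(2\mu(s)-4^{-n})^+.
\]
Suppose that $q(s)$ has been chosen. If $q(s)=0$, let $q(s0):=q(s1):=0$. Otherwise let $r_i$, $i=0,1$, be the
largest multiple of $4^{-n-1}$ not exceeding $(2\mu(si)-4^{-n-1})^+$. Then
$r_0+r_1\ge2\mu(s)-4^{-n}\ge q(s)$, so $q(s)$ can be split as required.

Now we define $\theta$ recursively so that exactly $4^nq(s)$ words of length $n$ produce the output $s$. In the
recursion step, $4^{n+1}q(s0)$ of their $4^{n+1}q(s)$ one-letter extensions get the value $0$, and the others
get the value $1$. Then $\mu_\theta(s)=q(s)\le2\mu(s)$ for every $s$.
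\end{proof}

Let us fix a compact metrizable space $Z$ and a $\Pii$ set $A\subset Z$, and put $Y_1:=\{0,1\}^\N$. The set
$Z\setminus A$ is the projection of a coanalytic subset of $Z\times Y_1$, whose complement is the projection of
a $G_\delta$ set $G'\subset Z\times Y_1\times Y_1$. Let $Y$ be the topological sum of $Y_1$ and
$\{0\}\cup\{1/j\colon j\in\N\}$, and let
\[
G:=G'\cup\bigl(Z\times(\{(0,1)\}\cup\{(1/j,1/j)\colon j\in\N\})\bigr).
\]
This is a $G_\delta$ subset of $Z\times Y\times Y$. If $\pr\colon Y\times Y\to Y$ is the first projection, then,
for every $a\in Z$,
\begin{equation}\label{normal}
a\in A\quad\Longleftrightarrow\quad\pr(G_a)=Y.
\end{equation}
The pairs we have added form a discrete set. Hence
\begin{equation}\label{finite}
\{j\in\N\colon 1/j\in\pr(K)\}\text{ is finite for every compact }K\subset G_a.
\end{equation}

Let $\mathcal K$ be the space of nonempty compact subsets of $Y\times Y$ with the Hausdorff metric. It is
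compact and zero-dimensional, so $X:=\mathcal K^\N$ is a Cantor space. The set
\[
D:=\{(a,x)\in Z\times X\colon x_n\subset G_a\text{ for every }n\in\N\}
\]
is a $G_\delta$ set. For $y\in Y$, we define a lower semicontinuous function $g_y\colon X\to[0,\infty]$ by
\[
g_y(x):=\#\{n\in\N\colon y\notin\pr(x_n)\}.
\]
For $r>0$, let $\mathcal M_r$ be the weakly closed set of all probability measures $\mu$ on $X$ such that
$\int g_y\,d\mu\le r$ for every $y\in Y$. It contains the Dirac measure at the constant sequence $Y\times Y$.

\begin{proposition}\label{dichotomy}
For every $a\in Z$ the following hold.
\begin{itemize}
\item[\rm(a)] $\mu(D_a)=0$ for all $\mu\in\mathcal M_2$.
\item[\rm(b)] If $a\notin A$ and $\ve>0$, there is an open set $W\supset D_a$ such that $\mu(W)\le\ve$ for all
$\mu\in\mathcal M_2$.
\item[\rm(c)] If $a\in A$ and $W\supset D_a$ is open, then $\mu(W)=1$ for some $\mu\in\mathcal M_1$.
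\end{itemize}
\end{proposition}

\begin{proof}
(a) By (\ref{finite}), $g_{1/j}\to\infty$ on $D_a$ as $j\to\infty$. So the claim follows from Fatou's lemma.

(b) By (\ref{normal}), there is a point $y\in Y\setminus\pr(G_a)$. Then $g_y=\infty$ on $D_a$, and we take
$W:=\{g_y>2/\ve\}$.

(c) Let $\mathcal F$ be the set of those functions $y\mapsto g_y(x)$, $x\in W$, which are finite and continuous
on $Y$. We claim that, for every probability measure $\nu$ on $Y$,
\begin{equation}\label{claim}
\int h\,d\nu<1\quad\text{ for some }h\in\mathcal F.
\end{equation}
The set function $H\mapsto\nu^\ast(\pr(H))$ is a capacity on $Y\times Y$, and its value on $G_a$ is $1$. By
Choquet's theorem (see \cite[Section 30]{Ke}), there are compact sets $x_n\subset G_a$ with
$\nu(Y\setminus\pr(x_n))<2^{-n}$. Then $x:=(x_n)\in D_a\subset W$ and $\int g_y(x)\,d\nu(y)<1$.

Since $W$ is open, it contains a sequence $x'$ such that each $x_n'$ is an open and closed neighborhood of
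$x_n$, and $x_n'=Y\times Y$ for all large $n$. The sets $\pr(x_n')$ are open and closed. Therefore
$y\mapsto g_y(x')$ belongs to $\mathcal F$. As $g_y(x')\le g_y(x)$, this proves (\ref{claim}).

Suppose that the convex hull of $\mathcal F$ does not meet the open convex set
$\{h\in\mathcal C(Y)\colon \max h<1\}$. A nonzero functional separating the two sets is bounded above on the
latter, and hence positive. After normalization it is a probability measure $\nu$ with $\int h\,d\nu\ge1$ for
all $h\in\mathcal F$, contrary to (\ref{claim}). So some convex combination of functions in $\mathcal F$ is less
than $1$ on $Y$. The same combination of Dirac measures at the corresponding points of $W$ belongs to
$\mathcal M_1$.
\end{proof}

It remains to transfer this from $X$ to the circle.

\begin{theorem}\label{coding}
Let $Z$ be a compact metrizable space and let $A\subset Z$ be a $\Pii$ set. Then there is a $G_\delta$ set
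$B\subset Z\times T\times S$ such that, for all $a\in Z$ and $t\in T$,
\[
\lambda(B_{a,t})=0\qquad\text{and}\qquad\gamma(B_a)=1_A(a).
\]
\end{theorem}

\begin{proof}
In Lemma \ref{simulation}, the set $\{\theta\colon\mu_\theta\in\mathcal M_2\}$ is compact and nonempty, and hence
a continuous image of $T$. So we obtain a continuous map $\pi\colon T\times Q\to X$ such that the images $\mu_t$
of $m$ under $\pi(t,\cdot)$ belong to $\mathcal M_2$, and every $\mu\in\mathcal M_1$ satisfies $\mu_t\le2\mu$ for
some $t\in T$.

Identifying $S$ with $\R/\mathbb Z$, let $\sigma\colon Q\to S$ be the continuous surjection
$\xi\mapsto\sum_n\xi_n4^{-n}$. It maps $m$ to $\lambda$. The countably many points with more than one preimage
are contained in a $G_\delta$ set $N\subset S$ with $\lambda(N)=0$. For $H\subset X$, let
\[
[H]:=\{(t,z)\in T\times S\colon\pi(t,\xi)\in H\text{ for every }\xi\in\sigma^{-1}(z)\}.
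\]
If $H$ is open, so is $[H]$, since its complement is a continuous image of a compact set. If $H$ is a $G_\delta$
set, so is $[H]$, and $\lambda([H]_t)\le\mu_t(H)$. We define $B$ by
\[
B_a:=[D_a]\cup(T\times N),\qquad a\in Z.
\]
The set of all $(a,t,z)$ with $(t,z)\notin[D_a]$ is a continuous image of a $\sigma$-compact set. So $B$ is a
$G_\delta$ set. By parts (a) and (b) of Proposition \ref{dichotomy}, all sections $B_{a,t}$ are null, and
$\gamma(B_a)=0$ if $a\notin A$.

Finally, let $a\in A$ and let $U\supset B_a$ be open. The set
\[
W:=X\setminus\{\pi(t,\xi)\colon(t,\sigma(\xi))\notin U\}
\]
is open. It contains $D_a$, because $\pi(t,\xi)\in D_a$ implies $(t,\sigma(\xi))\in B_a$, by the choice of $N$.
Proposition \ref{dichotomy}(c) yields $\mu\in\mathcal M_1$ with $\mu(W)=1$. If $t$ is such that $\mu_t\le2\mu$,
then $\mu_t(W)=1$, and hence $\lambda(U_t)=1$. Thus $\gamma(B_a)=1$.
\end{proof}

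\section{Plurisubharmonic functions on a family of discs}

Let $\LL$ be the class of all $u\in\PSH(\C^2)$ such that $u(p)-\log^+|p|$ is bounded above. We say that
$\Psi\in\LL$ \emph{defines} a compact set $\Lambda\subset\C^2$ if $\Psi\le\log^+|\cdot|$, $\Psi=-\infty$ on
$\Lambda$, and $\Psi$ is finite and continuous on $\C^2\setminus\Lambda$. Such a function allows us to extend
from $\Lambda$ by the usual patching with maxima.

\begin{lemma}\label{extension}
Suppose that $\Psi$ defines $\Lambda$. For each $n\in\N$, let $H_n$ be a real continuous plurisubharmonic
function on some neighborhood of $\Lambda$, and suppose that $H_{n+1}\le H_n$ on $\Lambda$. Then there is
$u\in\LL$ such that $u=\lim_n H_n$ on $\Lambda$.
\end{lemma}

\begin{proof}
Replacing $H_n$ by $H_n+2^{-n}$ and taking a large constant for $H_0$, we may assume that $H_n<H_{n-1}$ on
$\Lambda$ for all $n\in\N$. Let $V_0:=\C^2$. We choose bounded open sets $V_n$ with intersection $\Lambda$ such
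that $\overline V_n\subset V_{n-1}$, $H_n$ is defined near $\overline V_n$, and $H_n<H_{n-1}$ on
$\overline V_n$. Next we choose constants $c_n\ge0$ with $\Psi+c_n\ge0$ on
$\partial V_1\cup\dots\cup\partial V_n$, and put
\[
\Psi_n:=2^{-n}\,\frac{\Psi+c_n}{1+c_n},\qquad
v_n:=H_n+\sum_{j>n}\Psi_j,\qquad \tilde v_n:=H_n+\sum_{j>n}\Psi_j^+ ,
\]
the last two for $n\ge 0$. The functions $v_n$ and $\tilde v_n$ are plurisubharmonic near $\overline V_n$ and
continuous off $\Lambda$, and $v_0\in\LL$. For $n\in\N$,
\[
\tilde v_n=v_n<v_{n-1}\quad\text{ on }\partial V_n.
\]
Therefore
\[
u_n:=\begin{cases}
\max(v_0,\dots,v_j)&\text{on }V_j\setminus V_{j+1},\ 0\le j<n,\\
\max(v_0,\dots,v_{n-1},\tilde v_n)&\text{on }V_n
\end{cases}
\]
is plurisubharmonic on $\C^2$. Since $v_n\le\tilde v_n$ on $V_n$ and $\tilde v_{n+1}\le\tilde v_n$ on $V_{n+1}$,
the sequence $(u_n)$ decreases. Its limit $u$ equals $v_0$ outside $V_1$, so $u\in\LL$. On $\Lambda$ we have
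$v_j=-\infty$ for all $j$, and hence $u_n=H_n$.
\end{proof}

We now introduce the discs. Let
\[
k_1:=1,\quad\ve_1:=1/4,\qquad k_{n+1}:=16^nk_n^2,\quad\ve_{n+1}:=\exp(-8^nk_n).
\]
The quotients $\ve_{n+1}/\ve_n$ are at most $1/4$ and tend to $0$. From now on, $Z$ and $T$ are the Cantor sets
\[
Z:=\Bigl\{\sum_{n\text{ odd}}b_n\ve_n\colon b_n\in\{0,1\}\Bigr\},\qquad
T:=\Bigl\{\sum_{n\text{ even}}b_n\ve_n\colon b_n\in\{0,1\}\Bigr\}.
\]
For $a\in Z$, $t\in T$ and $|z|\le1$, let
\[
q_{a,t}(z):=a+tz+\sum_{n=1}^\infty\ve_nz^{k_n},\qquad\Phi(a,t,z):=(z,q_{a,t}(z)),
\]
and, for $K\subset Z\times T$,
\[
\Lambda_K:=\{\Phi(a,t,z)\colon(a,t)\in K,\ |z|\le1\}.
\]
For fixed $a$, all the discs $\Phi(a,t,\cdot)$ pass through $(0,a)$.

\begin{lemma}\label{injective}
The map $\Phi$ is injective on $Z\times T\times S$. If $0<|z|\le1$, the map $\Phi(\cdot,\cdot,z)$ is
finite-to-one.
\end{lemma}

\begin{proof}
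Suppose that $z\ne0$, $(a,t)\ne(a',t')$ and $a+tz=a'+t'z$. Then $a\ne a'$ and $t\ne t'$. Let $i$ be the first
(odd) index at which the digits of $a$ and $a'$ differ, and $j$ the first (even) index at which those of $t$ and
$t'$ differ. Both $|a-a'|/\ve_i$ and $|t-t'|/\ve_j$ lie in $[2/3,4/3]$, so
\[
|z|/2\le\ve_i/\ve_j\le2|z|.
\]
Since $i\ne j$, this is impossible if $|z|=1$. In general it gives a bound for $\min(i,j)$ depending only on
$z$, because $\ve_{n+1}/\ve_n\to0$. Thus the elements of a fiber are distinguished by finitely many digits.
\end{proof}

The use of lacunary series to produce complete pluripolar graphs goes back to Sadullaev \cite{Sa} and to
Levenberg, Martin and Poletsky \cite{LMP}. We need a version for families.

\begin{lemma}\label{complete}
For every nonempty compact set $K\subset Z\times T$, some function $\Psi\in\LL$ defines $\Lambda_K$.
\end{lemma}

\begin{proof}
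Let $F_n$ be the set of polynomials obtained from the functions $q_{a,t}$, $(a,t)\in K$, by deleting all terms
which contain some $\ve_j$, $j>n$ (also in the expansions of $a$ and $t$). There are at most $2^n$ of them. Each
has degree at most $k_n$, and the sum of the moduli of its coefficients is at most $1$. The deletion changes
$q_{a,t}$ by at most $4\ve_{n+1}$ on the closed unit disc. Let
\[
\rho_n(z,w):=\frac1{2^nk_n}\sum_{q\in F_n}\log\frac{|w-q(z)|}4,\qquad
\Psi:=\sum_{n=1}^\infty2^{-n}\max(\rho_n,\rho_{n+1},-2^n).
\]
Then $\rho_n\le\log^+|\cdot|$. At a point of $\Lambda_K$, all the logarithms in $\rho_n$ are negative and one of
them is at most $\log\ve_{n+1}$, so $\rho_n\le-4^n$ there. Hence $\Psi\le\log^+|\cdot|$ and $\Psi=-\infty$ on
$\Lambda_K$. It remains to prove that the series converges uniformly on every compact set $L$ disjoint from
$\Lambda_K$.

We choose $R\ge1$ with $|p|\le R$ on $L$, and $\delta\in(0,1)$ with $\delta<\dist(L,\Lambda_K)$. It suffices to
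show that, for all large $n$,
\begin{equation}\label{lower}
\max(\rho_n,\rho_{n+1})\ge\log(\delta/4)\quad\text{ on }L.
\end{equation}
If this fails at $p=(z,w)\in L$, there are $q\in F_n$ and $q'\in F_{n+1}$ such that $|w-q(z)|<\delta$ and
$|w-q'(z)|<\delta$. Apart from $\ve_{n+1}z^{k_{n+1}}$, all terms of $q'$ have degree at most $k_n$. So
$\ve_{n+1}|z|^{k_{n+1}}\le3R^{k_n}$, and therefore
\[
k_n\log^+|z|\le\eta_n:=16^{-n}\bigl(8^n+\log(3R)\bigr).
\]
Let $z':=z/\max(1,|z|)$. Both $|z-z'|$ and $|q(z)-q(z')|$ are at most $e^{\eta_n}-1$. Hence
\[
\dist(p,\Lambda_K)\le\delta+2(e^{\eta_n}-1)+4\ve_{n+1}.
\]
Since $\eta_n\to0$, this is impossible for large $n$, which proves (\ref{lower}).
\end{proof}

Boundary values on the discs through $(0,a)$ can now be prescribed almost freely.

\begin{proposition}\label{prescribe}
Let $a\in Z$, and let $g\colon T\times S\to[0,\infty]$ be lower semicontinuous with
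$\sup_{t\in T}\int g(t,\cdot)\,d\lambda<\infty$. Then there is $u\in\LL$ such that, for all $t\in T$,
\begin{align*}
u(\Phi(a,t,z))&>-\infty&&\text{if }|z|<1,\\
-g(t,z)-1\le u(\Phi(a,t,z))&\le-g(t,z)&&\text{if }|z|=1.
\end{align*}
\end{proposition}

\begin{proof}
Let us call a function on $T\times S$ \emph{elementary} if $T$ has a finite partition into open sets $T_i$ such
that, on each $T_i\times S$, the function is a real trigonometric polynomial in $z$ not depending on $t$. These
functions are dense in $\mathcal C(T\times S)$. We write $g=\sum_j f_j$ with continuous $f_j\ge0$, and choose
elementary functions between $f_j$ and $f_j+2^{-j}$. Their partial sums form an increasing sequence of
elementary functions $g_n\ge0$ with $g\le\lim_n g_n\le g+1$.

We extend each $g_n(t,\cdot)$ to a harmonic polynomial on $\C$, and put
$M:=1+\sup_t\int g(t,\cdot)\,d\lambda$. By Harnack's inequality,
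\begin{equation}\label{harnack}
0\le g_n(t,z)\le M\,\frac{1+|z|}{1-|z|},\qquad|z|<1.
\end{equation}
Let
\[
h_n(t,z):=\begin{cases}
5M\log|z|-g_n(t,z),&|z|\ge1/2,\\
\max\bigl(5M\log|z|-g_n(t,z),\,-5M\log4\bigr),&|z|<1/2.
\end{cases}
\]
For $|z|=1/2$, the first entry of the maximum is strictly larger than the second, by (\ref{harnack}) and
$5\log2>3$. So $h_n(t,\cdot)$ is continuous and subharmonic on $\C$. It equals $-5M\log4$ for $|z|\le1/4$.

Let us fix $n$, a partition $(T_i)$ belonging to $g_n$, and points $t_i\in T_i$. The compact sets
$\{\Phi(a,t,z)\colon t\in T_i,\ 1/8\le|z|\le1\}$ are pairwise disjoint, so they have pairwise disjoint open
neighborhoods $O_i$. We put $H_n(z,w):=h_n(t_i,z)$ on $O_i$, and $H_n(z,w):=-5M\log4$ if $|z|<1/4$. This is a
well-defined continuous plurisubharmonic function on a neighborhood of $\Lambda:=\Lambda_{\{a\}\times T}$, and
\[
H_n(\Phi(a,t,z))=h_n(t,z),\qquad t\in T,\ |z|\le1.
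\]
The sequence $(H_n)$ decreases on $\Lambda$. By Lemmas \ref{complete} and \ref{extension}, its limit on
$\Lambda$ is the restriction of some $u\in\LL$. For $|z|<1$ this limit is finite, by (\ref{harnack}), and for
$|z|=1$ it is $-\lim_n g_n(t,z)$.
\end{proof}

\section{Application to hulls and envelopes}

We start with the upper bound for the complexity.

\begin{lemma}\label{upper}
Let $\Omega$ be a domain in $\C^d$, $E\subset\Omega$ a pluripolar Borel set, $\vp$ a bounded Borel function on
$\Omega$, and $r\in\R$. Then $E^\ast_\Omega$ and $\{P_\vp<r\}$ are $\Pii$ sets.
\end{lemma}

\begin{proof}
Being closed in $L^1_{\rm loc}(\Omega)$, the space $\PSH(\Omega)$ is Polish. The map $(u,p)\mapsto u(p)$ is
Borel measurable, since $u(p)$ is the limit of the means of $u$ over small balls centered at $p$. Hence the sets
$\{u\colon u=-\infty\text{ on }E\}$ and $\{u\colon u\le\vp\}$ are coanalytic. So $\Omega\setminus E^\ast_\Omega$
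and the sets $\{P_\vp>s\}$, $s\in\R$, are projections of coanalytic sets. Finally, $\{P_\vp<r\}$ is the union of
the sets $\{P_\vp\le r-1/n\}$.
\end{proof}

The next proposition connects Sections 2 and 3.

\begin{proposition}\label{criterion}
Let $B\subset Z\times T\times S$, $E:=\Phi(B)$ and $p\in\C^2\setminus E$.
\begin{itemize}
\item[\rm(a)] If $p=(0,a)$, $a\in Z$ and $\gamma(B_a)=1$, then $u(p)\le\sup_Eu$ for every function $u$ which is
plurisubharmonic on a neighborhood of $\Lambda_{Z\times T}$.
\item[\rm(b)] Suppose that $p=(0,a)$, $a\in Z$ and $\gamma(B_a)=0$, or that $p\notin\{0\}\times Z$ and all
sections $B_{a,t}$ are null. Then there is $u\in\LL$ with $u=-\infty$ on $E$ and $u(p)>-\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The function $u(\Phi(a,t,\cdot))$ is upper semicontinuous on the closed unit disc, and subharmonic or
identically $-\infty$ in its interior. Hence
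\begin{equation}\label{mean}
u(0,a)\le\int u(\Phi(a,t,z))\,d\lambda(z),\qquad t\in T.
\end{equation}
Let $r>\sup_Eu$. The set $U:=\{(t,z)\in T\times S\colon u(\Phi(a,t,z))<r\}$ is open and contains $B_a$, so
$\sup_t\lambda(U_t)=1$. Since $u$ is bounded above on $\Lambda_{Z\times T}$, (\ref{mean}) yields $u(p)\le r$.

(b) It suffices to cover $E$ by countably many sets $\{u_j=-\infty\}$, where $u_j\in\LL$ and $u_j(p)>-\infty$.
Indeed, we may then assume that $u_j\le\log^+|\cdot|$, and take $u:=\sum_j\delta_ju_j$ with $\delta_j>0$,
$\sum_j\delta_j\le1$ and $\sum_j\delta_j|u_j(p)|<\infty$.

Let $K$ be the compact set of all parameters in $Z\times T$ whose closed disc contains $p$. Its complement is a
countable union of compact sets $K_j$, and the functions which define $\Lambda_{K_j}$ (Lemma \ref{complete}) are
finite at $p$. So we only have to cover $\Phi(B\cap(K\times S))$.

In the first case, $K=\{a\}\times T$. We choose open sets $U^j\supset B_a$ with $\lambda(U^j_t)\le2^{-j}$ for
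all $t$, and apply Proposition \ref{prescribe} to $g:=\sum_j1_{U^j}$.

In the second case, $K$ is finite (possibly empty), by Lemma \ref{injective}. Let $(a,t)\in K$, say
$p=\Phi(a,t,z)$. Since $p\notin E$, we have $z\notin B_{a,t}$. So there are open subsets $U^j$ of $S$ with
$B_{a,t}\subset U^j$, $z\notin U^j$ and $\lambda(U^j)\le2^{-j}$. Proposition \ref{prescribe}, applied to
$g:=\sum_j1_{T\times U^j}$, gives a function which is finite at $p$ and equals $-\infty$ on
$\Phi(\{(a,t)\}\times B_{a,t})$.
\end{proof}

For the rest of the paper, let $\Omega$ be a domain in $\C^d$, $d\ge2$. We regard $\C^2$ as the subspace
$\C^2\times\{0\}$ of $\C^d$, and identify $Z$ with $\{0\}\times Z$. After a translation and a dilation of
$\Omega$, we may assume that $\Lambda_{Z\times T}\subset\Omega$.

\begin{theorem}\label{main}
For every $\Pii$ set $A\subset Z$, there is a pluripolar $G_\delta$ set $E$, relatively compact in
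$\Omega\setminus Z$, such that
\[
E^\ast_\Omega=E\cup A
\]
and, if $\Omega$ is bounded, $P_{-1_E}=-1_{E\cup A}$.
\end{theorem}

\begin{proof}
Let $B$ be as in Theorem \ref{coding}, and let $E:=\Phi(B)$. By Lemma \ref{injective}, $\Phi$ maps
$Z\times T\times S$ homeomorphically onto a compact subset of $\Omega\setminus Z$. So $E$ is a $G_\delta$ set.
It is pluripolar, by Lemma \ref{complete}.

By Proposition \ref{criterion}(a), $u\le\sup_Eu$ on $A$ for every $u\in\PSH(\Omega)$. Hence
$E\cup A\subset E^\ast_\Omega$, and $P_{-1_E}=-1$ on $E\cup A$.

Now let $p\in\Omega\setminus(E\cup A)$. There is $u\in\PSH(\C^d)$ with $u=-\infty$ on $E$ and $u(p)>-\infty$.
If $p\in\C^2$, this follows from Proposition \ref{criterion}(b); otherwise we take the logarithm of the distance
to $\C^2$. Thus $p\notin E^\ast_\Omega$. If $\Omega$ is bounded, then $\delta(u-\sup_\Omega u)\le-1_E$ on
$\Omega$ for every $\delta>0$, and therefore $P_{-1_E}(p)=0$.
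\end{proof}

Together with Lemma \ref{upper}, this gives a characterization.

\begin{corollary}\label{characterization}
Let $\Omega$ be bounded. For every set $A\subset Z$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is a $\Pii$ set.
\item[\rm(ii)] $A=E^\ast_\Omega\setminus E$ for some pluripolar Borel set $E\subset\Omega$.
\item[\rm(iii)] $A=Z\cap\{P_\vp<0\}$ for some bounded Borel function $\vp$ on $\Omega$.
\end{itemize}
In particular, there is a $G_\delta$ set $E$ for which $E^\ast_\Omega=\{P_{-1_E}<0\}$ is not $\Sig$, and hence
neither analytic nor coanalytic.
\end{corollary}

The same discs answer the question for the Jensen envelope.

\begin{corollary}\label{jensen}
For every analytic set $A\subset Z$, there is a $G_\delta$ set $E\subset\Omega$ such that $J_{-1_E}=-1_A$ on
$Z$. In particular, $J_{-1_E}$ need not be Borel measurable.
\end{corollary}

\begin{proof}
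Let $A$ be the projection of a $G_\delta$ set $H\subset Z\times T$, and let $E:=\Phi(H\times S)$. If
$(a,t)\in H$, then, by (\ref{mean}), the image of $\lambda$ under $\Phi(a,t,\cdot)$ is a Jensen measure for $a$
carried by $E$. If $a\in Z\setminus A$, Proposition \ref{criterion}(b) gives $u\in\PSH(\C^d)$ with $u=-\infty$
on $E$ and $u(a)>-\infty$. Hence $\mu(E)=0$ for every Jensen measure $\mu$ for $a$.
\end{proof}

\begin{corollary}\label{independent}
Let $\Omega$ be bounded. The following are equivalent:
\begin{itemize}
\item[\rm(i)] Every $\Sig$ subset of $\R$ is Lebesgue measurable.
\item[\rm(ii)] $E^\ast_\Omega$ is universally measurable for every pluripolar Borel set $E\subset\Omega$.
\item[\rm(iii)] $P_\vp$ is universally measurable for every bounded Borel function $\vp$ on $\Omega$.
\end{itemize}
If ZFC is consistent, these statements can be neither proved nor refuted in ZFC.
\end{corollary}

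\begin{proof}
Every continuous probability measure on a Polish space is Borel isomorphic to Lebesgue measure on $[0,1]$
(see \cite[Theorem 17.41]{Ke}), and Borel isomorphisms preserve the class $\Pii$. So (i) implies that all $\Pii$
subsets of $\Omega$ are universally measurable, and Lemma \ref{upper} gives (ii) and (iii).

Conversely, by Theorem \ref{main}, each of (ii) and (iii) implies that all $\Pii$ subsets of $Z$ are universally
measurable. Since $Z$ carries a continuous probability measure, (i) follows.

Statement (i) is false under G\"odel's axiom of constructibility, and it is true under Martin's axiom together
with $2^{\aleph_0}>\aleph_1$ (see \cite[Chapters 25 and 26]{Je} and \cite{MS}).
\end{proof}

\begin{remarks}
{\rm
1. In Theorem \ref{main}, $G_\delta$ cannot be replaced by $F_\sigma$. Let $\Omega=\C^d$ and let $K$ be compact
and pluripolar. Then $p\notin K^\ast_\Omega$ if and only if, for every $j\in\N$, there is a continuous
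$u_j\in\PSH(\C^d)$ with $u_j\le0$ on the ball of radius $j$, $u_j\le-j$ on $K$, and $u_j(p)>-1$. (In one
direction, rescale and regularize; in the other, form $\sum_j j^{-2}u_j$.) So $K^\ast_\Omega$ is an $F_\sigma$
set. Since hulls commute with countable unions, the hull of a pluripolar $F_\sigma$ set is again an $F_\sigma$
set.

2. The non-constructible elements of $\{0,1\}^\N$ form a $\Pii$ set (see \cite[Chapter 25]{Je}). Applying the
construction to its copy in $Z$, we obtain a $G_\delta$ set $E\subset\C^2$ such that $E^\ast_{\C^2}=E$ if and
only if every real number is constructible.

3. For $d\ge4$, measurability can fail even with respect to a Jensen measure, so that the sub-mean inequality
for $P_\vp$ loses its usual meaning. Let $Z'\subset\C^2$ be the curve $\Phi(0,0,S)$, let $A\subset Z'$ be a
$\Pii$ set, and take $B\subset Z'\times T\times S$ from Theorem \ref{coding}. Let
\[
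E:=\{(\zeta,\Phi(0,t,z))\colon(\zeta,t,z)\in B\}\subset\C^4.
\]
For $\zeta=\Phi(0,0,z_0)\in Z'$, Lemma \ref{extension} with
$H_n(z,w):=n(\operatorname{Re}(z\bar z_0)-1)$ gives a function in $\LL$ which is finite at $\zeta$ and equals
$-\infty$ on $Z'\setminus\{\zeta\}$. Using it in the first two variables, and Proposition \ref{criterion} in the
last two, we see that, in a large ball, $P_{-1_E}(\zeta,0)=-1_A(\zeta)$ for all $\zeta\in Z'$. The image of
$\lambda$ on $Z'\times\{0\}$ is a Jensen measure for the origin. If statement (i) of Corollary
\ref{independent} fails, $A$ can be chosen non-measurable with respect to it.
}
\end{remarks}

\end{document}
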